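\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sl}{Sl}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\N{\mathcal N}
\def\T{\mathcal T}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\Z{\mathcal Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Free Divisors and Quiver Varieties}
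\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $Y$ be a smooth complex variety and $D\subset Y$ a reduced hypersurface. The vector fields that preserve the ideal of $D$ form a reflexive sheaf $\Der(-\log D)$.

\begin{definition}
One calls $D$ a {\em free divisor} when $\Der(-\log D)$ is a vector bundle.
\end{definition}

The notion is due to K.~Saito \cite{saito}. One of its first examples is the discriminant of a finite reflection group $G$ acting on a vector space $V$. Here $V/G$ is smooth, and the orbits with non-trivial isotropy form a free divisor in it (\cite{saito}, \cite{terao}). Buchweitz and Mond \cite{bm} found another source in representation theory: for a root of a Dynkin quiver, the non-rigid representations form a free divisor. In both cases the method is to exhibit a vector bundle which maps to the tangent sheaf and degenerates along the discriminant with multiplicity one.

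Among the examples listed in the introduction to \cite{bm} is Buchweitz's theorem that the non-reduced subschemes form a free divisor in the Hilbert scheme of a smooth surface $S$. Stapleton later identified the bundle. For a vector bundle $\F$ on $S$, let $\F^{[n]}$ be the bundle on $\Hilb^nS$ with fibre $H^0(\xi,\F|_\xi)$ at $\xi$.

\begin{theorem}[{\cite[Theorem B]{stapleton}}]\label{stap}
Let $B\subset\Hilb^nS$ be the divisor of non-reduced subschemes. The natural identification of $T_S^{[n]}$ with the tangent sheaf away from $B$ extends to an isomorphism $T_S^{[n]}\cong\Der(-\log B)$.\qed
\end{theorem}

The variety $\Hilb^n\CC^2$ is both a quiver variety and a crepant resolution of the symplectic quotient $\CC^{2n}/S_n$. For a finite group $G\subset\Sp(V)$, the existence of a crepant resolution plays the part that smoothness of $V/G$ plays for reflection groups; it forces $G$ to be generated by symplectic reflections \cite{verbitsky}. The purpose of this paper is to prove the symplectic counterpart of Saito's theorem on discriminants.

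We say that $(V,G)$ is {\em of standard type} if it is a product of pairs from the following list.
\begin{itemize}
\item[(a)] The wreath product $\Gamma\wr S_n$ acting on $(\CC^2)^n$, where $\Gamma\subset\Sl_2(\CC)$ is finite and $n\ge1$; or $S_n$ acting on two copies of its reflection representation.
\item[(b)] The complex reflection group $G_4$, of order 24, acting on the sum of its reflection representation and the dual.
\item[(c)] The group $Q_8\times_{\ZZ/2}D_8$, of order 32, acting on $\CC^2\otimes\CC^2$.
\end{itemize}
These are all the groups known to admit a projective crepant resolution. By the classification, for which see \cite{bellamy}, \cite{bs1}, \cite{bs2}, \cite{bst} and the references there, any further irreducible example would have to be one of 45 explicit groups acting in dimension four.

\begin{theorem}\label{main}
Let $(V,G)$ be of standard type, and let $Y\to V/G$ be any projective crepant resolution. Then its exceptional divisor $D$ is a free divisor. Moreover
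$$H^i(Y,\Der(-\log D))=0\qquad\text{for } i>0 .$$
\end{theorem}

The divisor $D$ consists of the points of $Y$ lying over orbits with non-trivial isotropy, and we call it the {\em discriminant}. In dimension two it is a Dynkin configuration of rational curves, and the vanishing statement is the infinitesimal form of the tautness of Kleinian singularities. In higher dimensions $D$ usually does not have normal crossings, and its components need not be free.

The difficulty lies in the word ``any''. For the binary icosahedral group and $n=2$ there are already $25080$ resolutions \cite{counting}, of which just one is the Hilbert scheme of a surface. They are related by flops, and flops do not in general preserve freeness (Example \ref{flop}). Our way round this is to realise each resolution of a wreath product singularity as a quiver variety in such a manner that $\Der(-\log D)$ becomes a tautological bundle (Theorem \ref{wreath}). In types $D$ and $E$ this calls for a particular, non-dominant, Weyl chamber of stability conditions. The groups (b) and (c) are treated by adjusting the tilting bundles of Bezrukavnikov and Kaledin.

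The proof goes through the list. It therefore says nothing about the 45 groups mentioned above, should any of them have a resolution, and it leaves open whether the theorem holds for crepant resolutions of non-symplectic quotients.

For the benefit of readers coming from singularity theory, Sections \ref{quot} and \ref{quiv} recall what we need about resolutions and quiver varieties.

\section{Symplectic quotient singularities}\label{quot}

Let $G\subset\Sp(V)$ be finite, and let $q:V\to X=V/G$ be the quotient map. The smooth locus $U$ of $X$ is the set of free orbits. A representation $\sigma$ of $G$ gives a vector bundle
$$\E_\sigma=(q_*\OO_V\otimes\sigma)^G|_U ,$$
and $\E_V=T_U$. Every line bundle on $U$ is of the form $\E_\chi$ for a character $\chi$, so the class group of $X$ is finite.

From now on, {\em resolution} means projective crepant resolution $\pi:Y\to X$. We use the following standard facts.
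\begin{itemize}
\item The map $\pi$ is an isomorphism over $U$, and $D=Y\setminus U$ is a divisor. The symplectic form $\omega$ of $U$ extends to a symplectic form on $Y$.
\item Any two resolutions are isomorphic in codimension one.
\item The components of $D$ correspond to the monomial valuations attached to the conjugacy classes of age one \cite{ir}. In $\Sp(V)$ these are the classes of symplectic reflections, so each component dominates a stratum of codimension two in $X$.
\item Along such a stratum, $X$ is locally the product of a Kleinian singularity with a smooth space, and $Y$ is the product of the minimal resolution with that space.
\end{itemize}
Since $\Der(-\log D)$ is reflexive, $D$ is free as soon as some vector bundle on $Y$ agrees with $\Der(-\log D)$ in codimension one.

\begin{lemma}\label{prod}
Suppose that $X_1=V_1/G_1$ and $X_2=V_2/G_2$ have resolutions. Then every resolution $Y$ of $X_1\times X_2$ is a product of resolutions.
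\end{lemma}

\begin{proof}
Choose resolutions $Y_i^0$ of $X_i$. As the class group of $X_1\times X_2$ is finite, $Y$ has an ample divisor $L$ supported on $D$. Its transform on $Y_1^0\times Y_2^0$ has the form $L_1\boxtimes L_2$, and so
$$Y=\Proj\bigoplus_{k\ge0}H^0(Y_1^0,L_1^k)\otimes H^0(Y_2^0,L_2^k).$$
After replacing $L$ by a multiple, this algebra is generated in degree one over its part of degree zero. The same is then true of the section rings of $L_1$ and $L_2$. Hence $Y=Y_1\times Y_2$, where $Y_i$ is the Proj of the section ring of $L_i$. Each $Y_i$ is smooth and crepant over $X_i$ because the product is.
\end{proof}

On a product, $\Der(-\log D)$ is the direct sum of the pull-backs of the corresponding sheaves on the factors, and $H^i(Y_j,\OO)=0$ for $i>0$. So Theorem \ref{main} holds for a product if and only if it holds for each factor. Adding a trivial factor $\CC^2$ turns the second pair in (a) into the wreath product with $\Gamma=1$. It is therefore enough to consider wreath products and the groups (b) and (c).

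\section{Quiver varieties}\label{quiv}

Fix a finite subgroup $\Gamma\subset\Sl_2(\CC)$, with irreducible representations $\rho_0,\dots,\rho_\ell$, where $\rho_0$ is trivial. These are the nodes of an extended Dynkin diagram. The representation ring $R(\Gamma)$ is its root lattice, and the class $\delta$ of the regular representation is the minimal imaginary root. The classes $\rho_1,\dots,\rho_\ell$ are the simple roots of a finite root system $\Phi$. Let $A=\CC[x,y]\rtimes\Gamma$ be the skew group algebra.

A {\em stability parameter} is a linear map $\theta:R(\Gamma)\to\QQ$. We write $\theta'$ for the parameter that agrees with $\theta$ on $\rho_1,\dots,\rho_\ell$ and vanishes on $\delta$. Thus
\begin{equation}\label{prime}
\theta(M)=\theta'(M)+\theta(\delta)\dim M^\Gamma
\end{equation}
for each $\Gamma$-module $M$. The hyperplanes $\theta'(\alpha)=0$, for $\alpha\in\Phi$, cut the space of parameters vanishing on $\delta$ into open Weyl chambers. An $A$-module $N$ with $\theta'(N)=0$ is {\em $\theta'$-stable} if $\theta'(M)>0$ for every submodule $0\ne M\ne N$, and {\em semistable} if the weak inequalities hold. The next lemma is well known.

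\begin{lemma}\label{chamber}
An $A$-module of class $\delta$ that is stable for one parameter in a Weyl chamber is stable for all of them.
\end{lemma}

\begin{proof}
Otherwise the module is strictly semistable for some $\theta'$ in the chamber. Since $\rho_0$ occurs once in $\delta$, one of its stable factors $M$ has $M^\Gamma=0$. By Serre duality on $\CC^2$, the class $\beta$ of $M$ satisfies $(\beta,\beta)=2-\dim\Ext^1_A(M,M)\le2$. So $\beta\in\Phi$, which contradicts $\theta'(\beta)=0$.
\end{proof}

Now fix $n\ge1$. Consider a $\Gamma$-module $N$ of class $n\delta$ together with operators $x,y$, transforming under $\Gamma$ as the coordinates on $\CC^2$ do, a vector $i\in N^\Gamma$ and an invariant covector $j$, subject to $[x,y]+ij=0$. These data are {\em $\theta$-stable} if the following hold for all subspaces $M\subset N$ invariant under $x$, $y$ and $\Gamma$:
\begin{equation}\label{stab}
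\theta(M)>0\ \text{ if } 0\ne M\subset\ker j,\qquad\qquad \theta(N/M)<0\ \text{ if } i\in M\ne N .
\end{equation}
For generic $\theta$ the stable data have a fine moduli space, Nakajima's {\em quiver variety} $\mathfrak M_\theta$ \cite{nakajima}. It carries a tautological bundle $\N_\theta$ of $\Gamma$-modules, with fibre $N$. It also maps to
$$X=\CC^{2n}/(\Gamma\wr S_n)=\Sym^n(\CC^2/\Gamma).$$
When $j=0$, so that $N$ is an $A$-module, the image point is the support cycle of $N$.

\begin{theorem}[{Bellamy and Craw \cite[Theorem 1.1, Corollaries 1.3 and 1.8]{bc}}]\label{BC}
For generic $\theta$, the map $\mathfrak M_\theta\to X$ is a resolution. Given any Weyl chamber $C$, every resolution of $X$ is isomorphic over $X$ to $\mathfrak M_\theta$ for a generic $\theta$ with $\theta(\delta)>0$ and $\theta'\in C$.\qed
\end{theorem}

In detail, they show that every resolution is some $\mathfrak M_\theta$, and that $\mathfrak M_\theta\cong\mathfrak M_{w\theta}$ over $X$ for $w$ in the group $W(\Phi)\times\ZZ/2$. The first factor of this group permutes the Weyl chambers and fixes $\theta(\delta)$. The second fixes $\theta'$ and changes the sign of $\theta(\delta)$. If $n=1$ or $\Gamma=1$ there is only one resolution, and the statement is classical.

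The isomorphisms $\mathfrak M_\theta\cong\mathfrak M_{w\theta}$ change the tautological bundle. We shall make use of the resulting freedom.

\section{Logarithmic vector fields on a Kleinian resolution}\label{klein}

Let $S\to\CC^2/\Gamma$ be the minimal resolution and $E$ its reduced exceptional curve. We begin with the cyclic group $\Gamma=\mu_r$, $r\ge2$, acting by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$.

In this case $S$ is the $\mu_r$-Hilbert scheme of $\CC^2$ \cite{in}, with universal subscheme $\Z\subset S\times\CC^2$. An equivariant vector bundle $\F$ on $\CC^2$ gives a vector bundle
$$\F^\sharp=\bigl(\mathrm{pr}_{1*}(\mathrm{pr}_2^*\F|_\Z)\bigr)^{\mu_r}$$
on $S$. Let $C_x$ and $C_y$ be the strict transforms in $S$ of the axes $x=0$ and $y=0$.

\begin{lemma}\label{toric}
As subsheaves of the sheaf of rational vector fields on $S$,
\begin{align*}
T_{\CC^2}^\sharp&=\OO(C_x)\,x\partial_x\oplus\OO(C_y)\,y\partial_y=\Der(-\log E),\\
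\Der(-\log\{y=0\})^\sharp&=\OO(C_x)\,x\partial_x\oplus\OO\,y\partial_y=\Der(-\log(E+C_y)).
\end{align*}
\end{lemma}

\begin{proof}
The bundle $\F^\sharp$ is generated by the invariant global sections of $\F$. So the two bundles on the left are the $\OO_S$-modules generated by
$$x\partial_x,\quad y\partial_y,\quad y^{r-1}\partial_x,\quad x^{r-1}\partial_y ,$$
where the last field is omitted in the second case.

The surface $S$ is toric, with boundary the chain $C_y,E_1,\dots,E_{r-1},C_x$. The function $x^{r-1}/y$ has divisor $-C_y+\sum_k(k-1)E_k+(r-1)C_x$, so together with $1$ it generates $\OO(C_y)$. This and the symmetric statement give the first equality in each line.

The fields $x\partial_x$ and $y\partial_y$ form a basis of the fields logarithmic along the whole boundary. Near $C_y$ we have coordinates $u=x^r$ and $v=y/x^{r-1}$, in which $E=\{u=0\}$, $C_y=\{v=0\}$ and
$$y\partial_y=v\partial_v,\qquad x\partial_x=ru\partial_u-(r-1)v\partial_v .$$
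The situation near $C_x$ is symmetric, and the second equalities follow.
\end{proof}

We return to an arbitrary $\Gamma$. Over $S\setminus E$, the coordinate rings of the free orbits form a family of $A$-modules $\N^\circ$, and $(\N^\circ\otimes\CC^2)^\Gamma$ is the tangent bundle.

\begin{proposition}\label{surface}
The family $\N^\circ$ extends to a vector bundle $\N$ of $A$-modules on $S$ such that
\begin{itemize}
\item[\rm(i)] $\N^\Gamma=\OO_S\cdot1$;
\item[\rm(ii)] $(\N\otimes\CC^2)^\Gamma=\Der(-\log E)$;
\item[\rm(iii)] for some Weyl chamber $C_\Gamma$, every fibre of $\N$ is $\theta'$-stable for all $\theta'\in C_\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
There is nothing to prove if $\Gamma=1$. If $\Gamma$ is cyclic, take $\N=\mathrm{pr}_{1*}\OO_\Z$. Then (i) is clear and (ii) is Lemma \ref{toric}. Each fibre is generated by $1$, so its proper submodules have no invariants, and (iii) holds for the dominant chamber.

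Suppose that $\Gamma$ is not cyclic, so that $-1\in\Gamma$. We resolve in two steps, following the iterated Hilbert scheme construction of \cite{iin}. Let $S_1$ be the minimal resolution of $\CC^2/\pm1$, with exceptional curve $E'\cong\PP^1$, and let $\N_1$ be the family just constructed on it. The group $\bar\Gamma=\Gamma/\pm1$ acts on $S_1$, preserving the symplectic form. It acts freely off $E'$, and with cyclic isotropy groups on $E'$. At a point with isotropy $\mu_r$ there are local coordinates in which the action is $(\zeta,\zeta^{-1})$ and $E'$ is a coordinate axis.

Hence the $\bar\Gamma$-Hilbert scheme of $S_1$ is the minimal resolution of $S_1/\bar\Gamma$. It is crepant over $\CC^2/\Gamma$, and so it is $S$. With $\Z\subset S\times S_1$ the universal subscheme, put
$$\N=\mathrm{pr}_{1*}(\mathrm{pr}_2^*\N_1|_\Z).$$
Taking invariants first under $\pm1$ and then under $\bar\Gamma$ gives (i). In the same way, the first line of Lemma \ref{toric} for $r=2$ gives
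$$(\N\otimes\CC^2)^\Gamma=\bigl(\mathrm{pr}_{1*}(\mathrm{pr}_2^*\Der(-\log E')|_\Z)\bigr)^{\bar\Gamma}.$$
The second line of that lemma, applied at each point of $S_1$ with non-trivial isotropy, identifies the right hand side with $\Der(-\log E)$. This proves (ii).

For (iii), write $M=M^+\oplus M^-$ for the eigenspaces of $-1$ on a $\Gamma$-module $M$, and set
$$\theta_a(M)=\dim M^--\dim M^+,\qquad\theta_b(M)=\dim M^+-|\bar\Gamma|\dim M^\Gamma .$$
Both parameters vanish on $\delta$. Let $N=H^0(\xi,\N_1|_\xi)$ be a fibre of $\N$, where $\xi\subset S_1$, and let $0\ne M\ne N$ be an $A$-submodule.

As a module over $A_1=\CC[x,y]\rtimes\{\pm1\}$, the fibre $N$ is an iterated extension of fibres of $\N_1$. These are $\theta_a$-stable, so $\theta_a(M)\ge0$. Suppose that $\theta_a(M)=0$, so that in particular $M^+\ne0$. Then $N/M$ is $\theta_a$-semistable and its stable factors are among those of $N$. It therefore maps onto the fibre of $\N_1$ at some point $s$. The functor $R\Gamma(S_1,\N_1\otimes-)$ is an equivalence onto the derived category of finitely generated $A_1$-modules \cite{kv}. Hence the resulting map from $N$ to that fibre is induced by a non-zero map $\OO_\xi\to\OO_s$, and it does not kill $1$. Thus $1\notin M$. By (i) we get $M^\Gamma=0$, and so $\theta_b(M)=\dim M^+>0$.

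Only finitely many classes of submodules occur. So for small $\varepsilon>0$ all fibres of $\N$ are stable for $\theta_a+\varepsilon\theta_b$, and for all nearby parameters that vanish on $\delta$. One of these lies in a Weyl chamber, and Lemma \ref{chamber} completes the proof.
\end{proof}

For non-cyclic $\Gamma$ the dominant chamber would not do. Its tautological bundles are globally generated, whereas $\det\Der(-\log E)=\OO(-E)$ has degree $-1$ on the trivalent curve.

\section{The discriminant in a quiver variety}

\begin{theorem}\label{wreath}
Let $\theta$ be generic, with $\theta(\delta)>0$ and $\theta'\in C_\Gamma$, and let $D$ be the discriminant in $\mathfrak M_\theta$. The natural identification over $U$ extends to an isomorphism
$$(\N_\theta\otimes\CC^2)^\Gamma\cong\Der(-\log D).$$
\end{theorem}

\begin{proof}
The Hilbert scheme $\Hilb^nS$ is a resolution of $X$. Its discriminant $D_H$ is the union of $B$ and the locus of subschemes meeting $E$. Let $H\subset\Hilb^nS$ be the open set of subschemes whose part supported on $E$ has length at most one. It contains the general point of every component of $D_H$, so its complement has codimension at least two.

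{\em Step 1. On $H$ we have $\Der(-\log E)^{[n]}=\Der(-\log D_H)$.} Near a subscheme disjoint from $E$ this is Theorem \ref{stap}. Near any other point, $H$ is locally the product $\Hilb^{n-1}(S\setminus E)\times S$. Both sheaves split accordingly. The first summands agree by Theorem \ref{stap}, and both second summands are $\Der(-\log E)$.

{\em Step 2. For $\xi\in H$, the $A$-module $N=H^0(\xi,\N|_\xi)$, with $i=1$ and $j=0$, is $\theta$-stable.} Here $\N$ is the family of Proposition \ref{surface}. Decompose $N=\bigoplus N_t$ according to support in $\CC^2/\Gamma$, and write $i=\sum i_t$. Every submodule decomposes as $M=\bigoplus M_t$, and $i\in M$ if and only if $i_t\in M_t$ for all $t$. It is therefore enough to check the inequalities (\ref{stab}) for each non-zero $N_t$.

If $t\ne0$, all composition factors of $N_t$ have class $\delta$, and $i_t$ generates $N_t$. The first inequality holds because $\theta(\delta)>0$, and the second is vacuous.

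If $t=0$, then $N_0$ is a single fibre of $\N$, by the definition of $H$. It is $\theta'$-stable. Formula (\ref{prime}) gives $\theta(M_0)>0$ for every non-zero submodule, including $N_0$ itself. If $i_0\in M_0\ne N_0$, then $(N_0/M_0)^\Gamma=0$, and so $\theta(N_0/M_0)=\theta'(N_0/M_0)<0$.

{\em Step 3.} By Step 2, the family $\N^{[n]}$ defines a morphism $\psi:H\to\mathfrak M_\theta$ over $X$, with $\psi^*\N_\theta=\N^{[n]}$. It is the identity over $U$, so it respects the symplectic forms and is \'etale. Being birational, it is an open immersion. Since the resolutions $\Hilb^nS$ and $\mathfrak M_\theta$ are isomorphic in codimension one, the complement of $\psi(H)$ has codimension at least two. By Proposition \ref{surface}(ii) and Step 1,
$$\psi^*(\N_\theta\otimes\CC^2)^\Gamma=\bigl((\N\otimes\CC^2)^\Gamma\bigr)^{[n]}=\Der(-\log E)^{[n]}=\psi^*\Der(-\log D).$$
Both sheaves in the statement are reflexive, so the isomorphism extends to all of $\mathfrak M_\theta$.
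\end{proof}

For one chamber of parameters, the map $\psi$ extends to the known isomorphism of $\Hilb^nS$ with a quiver variety; compare \cite{kuznetsov}. The point of Step 2 is that the restriction to $H$ does not see the remaining walls.

\begin{corollary}\label{wreathcor}
Theorem \ref{main} holds for wreath products.
\end{corollary}

\begin{proof}
By Theorem \ref{BC}, every resolution is one of the varieties $\mathfrak M_\theta$ of Theorem \ref{wreath}. So $D$ is free. By a theorem of Losev \cite{losev} (see also \cite[Corollary 1.9]{bc}), there is a vector bundle $P$ on $\mathfrak M_\theta$, with $\Ext^i(P,P)=0$ for $i>0$, which has both $\OO$ and $\N_\theta$ as direct summands. The sheaf $\Der(-\log D)$ is a direct summand of $\N_\theta^{\oplus2}$, so it has no higher cohomology.
\end{proof}

\section{The two exceptional groups}

For the groups (b) and (c) we replace tautological bundles by the following result.

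\begin{theorem}[Bezrukavnikov and Kaledin \cite{bk}]\label{BK}
On any resolution $Y$ of $V/G$ there is a vector bundle $P$ such that $\End(P)\cong\CC[V]\rtimes G$ as $\CC[V]^G$-algebras, and $\Ext^i(P,P)=0$ for $i>0$.\qed
\end{theorem}

Call a vector bundle $P$ on $Y$ {\em admissible} if
\begin{itemize}
\item[(1)] $P|_U\cong q_*\OO_V|_U$;
\item[(2)] the restriction map $\End(P)\to\End(P|_U)$ is bijective;
\item[(3)] $\Ext^i(P,P)=0$ for $i>0$.
\end{itemize}
The bundle of Theorem \ref{BK} is admissible. Indeed, (2) holds because $\CC[V]\rtimes G$ is reflexive over $\CC[V]^G$. Over $U$ this algebra is the endomorphism algebra of $q_*\OO_V$, so $P|_U$ is a twist of $q_*\OO_V|_U$ by a line bundle $\E_\chi$, and such a twist does not change its isomorphism class. For the same reason, admissibility is preserved under tensoring with a line bundle. It is also preserved under dualising.

By (1) and (2), for each irreducible representation $\sigma$ an admissible bundle has a direct summand $P_\sigma$ extending $\E_\sigma$. Taking sums, we obtain a bundle $P_V$ extending $T_U$. We now look for an admissible $P$ for which $P_V=\Der(-\log D)$.

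Let $R$ be the complete local ring of $X$ at a point of a stratum of codimension two, and suppose that the isotropy group there is $\mu_r$. A subscript $R$ will denote base change to $R$. The closed fibre of $Y_R$ is a chain of curves $E_1,\dots,E_{r-1}$, and line bundles on $Y_R$ are classified by their degrees on these curves. The bundle $P_R|_{U_R}$ is a sum of copies of the $r$ pairwise non-isomorphic line bundles attached to the characters of $\mu_r$. Property (2) survives flat base change. Hence $P_R$ is a sum of copies of $r$ line bundles, one extending each of these. Their degrees form a set
$$\Sigma(P)\subset\ZZ^{r-1}$$
with $r$ elements. Tensoring $P$ with a line bundle translates $\Sigma(P)$, and dualising replaces it by its negative. Let $\Sigma_r$ be the set consisting of $0$ and the standard basis vectors.

\begin{lemma}\label{triangle}
If $r\le3$, then $\Sigma(P)$ is a translate of $\Sigma_r$ or of $-\Sigma_r$.
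\end{lemma}

\begin{proof}
Let $L$ be the quotient of two line bundle summands of $P_R$. By (3), $H^1(L)=H^1(L^{-1})=0$. The fibres of $Y_R$ have dimension at most one, so the same vanishing holds on every connected subchain of the closed fibre. The total degree of $L$ on such a subchain is therefore $0$ or $\pm1$.

This settles the case $r=2$. If $r=3$, the difference of two elements of $\Sigma(P)$ is one of $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. So $\Sigma(P)$ is a smallest triangle in the hexagonal lattice, and these triangles are the translates of $\pm\Sigma_3$.
\end{proof}

\begin{lemma}\label{positive}
Suppose that every stratum of codimension two has isotropy group of order $r\le3$, and that $P$ is admissible with $\Sigma(P)=\Sigma_r$ at a point of each of them. Then $P_V\cong\Der(-\log D)$.
\end{lemma}

\begin{proof}
Let $\N_R$ be the pull-back to $Y_R$ of the bundle $\N$ of Proposition \ref{surface} for $\mu_r$. By Lemma \ref{toric}, its indecomposable summands are $\OO$, $\OO(C_x)$ and $\OO(C_y)$, and these have the degrees $\Sigma_r$. So $(P_V)_R$ and $\Der(-\log D)_R$ are both direct sums of summands of $\N_R$.

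By \cite{kv} we have $\End(\N)=\CC[x,y]\rtimes\mu_r=\End(\N^\circ)$. It follows that any homomorphism between such direct sums extends from $U_R$ to $Y_R$. Apply this to the identification $P_V|_U=T_U$ and to its inverse. Each component of $D$ dominates one of the strata, so the identification extends to an isomorphism $P_V\cong\Der(-\log D)$ at the generic point of each component. By reflexivity it extends everywhere.
\end{proof}

\begin{proposition}\label{exc}
Theorem \ref{main} holds for the groups {\rm(b)} and {\rm(c)}.
\end{proposition}

\begin{proof}
It suffices to find an admissible bundle that satisfies the hypothesis of Lemma \ref{positive} and has $\OO$ as a summand. Freeness then follows from the lemma, and the vanishing from (3). Start with any admissible $P$.

(b) The symplectic reflections of $G_4$ are its eight elements of order three, and the subgroups they generate are all conjugate. So there is one stratum of codimension two, with $r=3$. Each of these subgroups maps isomorphically onto the abelianisation of $G_4$. Hence the degrees of the three line bundles $P_\chi$, for the characters $\chi$ of $G_4$, are exactly the three elements of $\Sigma(P)$.

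By Lemma \ref{triangle}, after dualising if necessary we have $\Sigma(P)=\lambda+\Sigma_3$ for some $\lambda$. Then $\lambda\in\Sigma(P)$ is the degree of some $P_\chi$, and $P\otimes P_\chi^{-1}$ is the required bundle.

(c) This group is generated by five pairwise anticommuting involutions $s_1,\dots,s_5$, whose product is $\pm1$. Its symplectic reflections form the five conjugacy classes $\{\pm s_k\}$; see \cite{bs1}, \cite{dw}. So there are five strata of codimension two, each with $r=2$. The characters of the group are the assignments $s_k\mapsto\pm1$ with an even number of minus signs.

Twist $P$ so that its summand for the trivial character is $\OO$. By Lemma \ref{triangle}, on the $k$-th stratum $\Sigma(P)=\{0,\eta_k\}$ with $\eta_k=\pm1$. Dualising changes all five signs, so we may assume that an even number of the $\eta_k$ are negative. Let $\chi$ be the character with $\chi(s_k)=\eta_k$. On the $k$-th stratum, $P_\chi$ has degree $0$ if $\eta_k=1$ and degree $-1$ if $\eta_k=-1$. Thus $P\otimes P_\chi^{-1}$ has degrees $\{0,1\}$ on all five strata.
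\end{proof}

Lemma \ref{prod}, Corollary \ref{wreathcor} and Proposition \ref{exc} together prove Theorem \ref{main}. Freeness is a local property, so we also obtain a global statement.

\begin{corollary}
Let $X'$ be a variety whose germ at each point is analytically isomorphic to $(V/G,0)$ for some $(V,G)$ of standard type. Then the exceptional divisor of every projective crepant resolution $Y'\to X'$ is free.
\end{corollary}

\begin{proof}
Let $R$ be the complete local ring of $X'$ at a point, identified with that of $V/G$ at $0$. Its class group is finite, so $Y'_R$ has an ample divisor supported on the exceptional locus. Thus $Y'_R$ is the blow-up of an ideal defined by lower bounds on the crepant valuations. These valuations are monomial, so the ideal is the completion of a homogeneous ideal of $\CC[V]^G$.

Let $Y$ be the blow-up of this homogeneous ideal. It is smooth and crepant along the fibre over $0$, and hence everywhere, by the contracting $\CC^*$-action. Since $Y_R=Y'_R$, Theorem \ref{main} applies.
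\end{proof}

This covers, for instance, all projective crepant resolutions of symmetric powers of a K3 surface with rational double points.

\section{Equations for $D$}

By Saito's criterion \cite{saito}, the determinant of a local basis $\chi_1,\dots,\chi_{2n}$ of $\Der(-\log D)$ is a reduced equation for $D$. If we compute it with the volume form $\omega^n/n!$, it becomes the Pfaffian
$$\Delta=\Pf\bigl(\omega(\chi_a,\chi_b)\bigr).$$
Theorem \ref{wreath} says how to find such a basis from the representation $N$.

The recipe is simplest when $\Gamma$ is cyclic and $\theta(\rho_k)>0$ for all $k\ge0$. In that case $\mathfrak M_\theta$ is the variety of $\Gamma$-invariant ideals $I\subset\CC[x,y]$ whose quotient $N$ has class $n\delta$. An invariant polynomial vector field $\chi=f\partial_x+g\partial_y$ on $\CC^2$ gives a section of $(\N_\theta\otimes\CC^2)^\Gamma$. Over $U$ this section is the field that moves each of the $n$ points by $\chi$. We obtain:

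\begin{corollary}\label{pf}
In this situation, let $\chi_a=f_a\partial_x+g_a\partial_y$, for $1\le a\le2n$, be invariant fields whose classes form a basis of $(\CC[x,y]/I\otimes\CC^2)^\Gamma$. Then they form a basis of $\Der(-\log D)$ near $I$, and
$$\Delta=\Pf\Bigl(\,\sum_{k=1}^n(f_ag_b-f_bg_a)(x_k,y_k)\Bigr)_{a,b}$$
is a reduced equation for $D$ there.\qed
\end{corollary}

\section{Examples}

\begin{example}
Let $\Gamma=1$ and $n=3$. On the open set where $1,x,y$ is a basis of $N$, the six affine vector fields form a basis of $\Der(-\log D)$. This open set is the product of $\CC^2$ with the space of binary cubics, and $D$ is given by the discriminant of the cubic. We recover the linear free divisor called the bracelet in \cite{bm}.
\end{example}

\begin{example}\label{two}
Let $\Gamma=\{\pm1\}$ and $n=2$. There are two resolutions.

The first is $\Hilb^2S$. Take local coordinates $u,v$ on $S$ with $E=\{v=0\}$. The ideals
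$$\bigl((u-c)^2-s,\ v-a-b(u-c)\bigr)$$
form a chart, in which $D$ has equation $s(a^2-sb^2)$. A basis of logarithmic fields is
$$\partial_c,\qquad a\partial_a+b\partial_b,\qquad2s\partial_s+a\partial_a,\qquad sb\,\partial_a+a\partial_b .$$
The component $a^2=sb^2$ is a Whitney umbrella times a line. It is not free, since its Jacobian ideal $(a,b^2,sb)$ has an embedded component.

The second resolution is the variety of invariant ideals in Corollary \ref{pf}. On the open set where $x,y$ is a basis of $N^-$, the four linear vector fields form a basis of $\Der(-\log D)$. The equation of $D$ there is $(x_1y_2-x_2y_1)^2$. This function is a square on $V$ but is reduced on the resolution.
\end{example}

The last two examples show that Theorem \ref{main} is not a formal property of flops or of symplectic resolutions.

\begin{example}\label{flop}
Write a point of $T^*\PP^2$ as $([v],v\otimes\varphi)$ with $\varphi(v)=0$, and let $Q$ be a non-degenerate quadratic form. The divisor $Q(v)=0$ is smooth, and therefore free. After the Mukai flop, $v$ becomes the fibre coordinate, ranging over the plane $\ker\varphi$. The restriction of $Q$ to this plane degenerates simply along the dual conic. So the transformed divisor has local equation $a^2=sb^2$, and it is not free.
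\end{example}

\begin{example}
The cotangent bundle of the Grassmannian of planes in $\CC^4$ is a symplectic resolution of the variety of $4\times4$ matrices of square zero. Its exceptional divisor is locally defined by the determinant of a generic $2\times2$ matrix. The singular locus of this divisor has codimension four in the ambient space, whereas that of a singular free divisor has codimension two. So the hypothesis of quotient singularities cannot be dropped.
\end{example}

\end{document}
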